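\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\DeclareMathOperator{\KS}{\mathrm{C}}
\newcommand{\cnd}{\mskip 1mu | \mskip 1mu}
\newcommand{\bits}{\{0,1\}}
\let\eps=\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Inequalities for space-bounded Kolmogorov complexity\\ with linear overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shannon entropy and Kolmogorov complexity obey the same linear inequalities (Hammer et al.~\cite{hrsv}). Bauwens, G\'acs, Romashchenko and Shen~\cite{bgrs} showed that these inequalities survive a bound on the space used for decompression. For strings of length at most $n$, it is enough to give the smaller side $O(n^2/\log n)$ more space than the larger side. For the Kolmogorov--Levin formula and the basic inequalities they needed only $O(n)$.

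We prove that \emph{overhead $O(n)$ is enough for every linear inequality, Shannon or non-Shannon}, with the same logarithmic precision, and that $O(n)$ cannot be replaced by $o(n)$. More generally, for every tuple of strings and every $s$ there are random variables whose entropies, conditional ones included, lie between the complexities of the strings with space bounds $s+O(n)$ and $s$, up to $O(\log n)$. The proof splits a multidimensional set into almost uniform parts, online and in logarithmic space.

One may also ask for a single space bound that serves both sides of an inequality. We show that the known gap $O(n^2/\log n)$ between such bounds is optimal relative to a random oracle, while relative to another oracle the gap is $O(n)$.
\end{abstract}

\section{Space-bounded complexity and linear inequalities}\label{sec:intro}

The Kolmogorov complexity $\KS(y\cnd z)$ is the length of a shortest program that turns $z$ into $y$. The linear inequalities that hold for complexities of tuples with logarithmic precision are exactly those that hold for entropies~\cite{hrsv}. Some of them do not follow from the basic (submodularity) inequalities~\cite{zy}, and no finite list generates them all, even for four strings~\cite{matus}. So a theorem about all these inequalities cannot be proved by checking finitely many axioms.

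We study what happens when the memory of the decompressor is limited, using the model of~\cite{bgrs}. A machine has one-way input tapes with end markers for the program and the condition, a one-way output tape, and two binary stacks. Its space is the total length of the stacks. For a fixed optimal machine $V$, we write $\KS^s(y\cnd z)$ for the length of a shortest program that turns $z$ into $y$ in space $s$. A tuple is encoded by doubling the bits of every component except the last and separating the components by $01$. For $x=(x_1,\ldots,x_k)$ and $I\subset\{1,\ldots,k\}$, the tuple $x_I$ consists of the $x_i$ with $i\in I$, in the order of their indices. The number $k$ is fixed, and the constants in $O(\cdot)$ may depend on it. Logarithms are binary.

We need three facts from~\cite{bgrs}.
\begin{itemize}
\item[(F1)] (Proposition 1.) A program for any fixed machine can be replaced by a program for $V$, with an $O(1)$ increase in length and in space.
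\item[(F2)] (Lemma 1.) A machine may be given an auxiliary work tape. It can then be simulated without this tape, in such a way that a moment with $s_1$ bits in the stacks and $s_2$ bits on the tape requires space $s_1+O(s_2)$.
\item[(F3)] (Proposition 4 and the proof of Lemma 3, based on Sipser's method~\cite{sipser}.) Let the stacks be empty, and let the auxiliary tape hold a number $u$ and $m$ further bits, including strings $\pi,y,z$. One can test whether the program $\pi$ turns $z$ into $y$ in space $u$, and then restore the memory. After the simulation (F2), this test takes space $u+O(m)$. There is no $\log u$ term, because only the difference between $u$ and the current length of the stacks is stored.
\end{itemize}

Longpr\'e~\cite{longpre} proved a space-bounded Kolmogorov--Levin formula in which the space grows by a constant factor. Bauwens, G\'acs, Romashchenko and Shen~\cite{bgrs} reduced the loss to an additive term $O(n)$ for strings of length at most $n$. They also proved that every entropy inequality $\sum\lambda_IH(\xi_I)\le\sum\mu_JH(\xi_J)$ with non-negative coefficients gives
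\begin{equation}\label{eq:intro}
\sum\lambda_I\KS^{s'}(x_I)\le\sum\mu_J\KS^s(x_J)+O(\log n)
\end{equation}
with $s'=s+O(n^2)$, and remarked that the proof yields $s'=s+O(n^2/\log n)$. They left open whether $s'=s+O(n)$ is enough, even for Shannon inequalities. Later Bauwens and Marchenko~\cite{bm} obtained linear overhead for the additivity of online complexity, but we know of no improvement of the general bound. Our main result (Theorems~\ref{th:sandwich} and~\ref{th:general}) is that \eqref{eq:intro} \emph{always holds with $s'=s+O(n)$}. Section~\ref{sec:lower} shows that this is optimal.

The bound of~\cite{bgrs} comes from $n/\log n$ iterations, each of which needs $O(n)$ new bits of memory. Our construction has the same number of iterations, but each needs only $O(\log n)$ bits. We keep one long string in a shared register and replace exact counting by local tests on expanders. These tests make mistakes. We arrange that corrections which take more memory concern exponentially fewer objects, and then bound the total cost by a potential function.

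Several ingredients are borrowed. The passage from strings to the set of tuples with no larger complexities comes from~\cite{hrsv}, and its space-bounded form from~\cite{bgrs}. Splitting a set into few almost uniform parts was related to information inequalities in~\cite{rsv,anstv}, without space bounds. Moving along an expander in place is the technique of Reingold~\cite{reingold}. Step 2 of Lemma~\ref{lem:short} is an online version of a familiar expander argument, used for compaction~\cite{pippenger} and for decoding~\cite{ss}. The idea of correcting rare errors while the main process goes on is familiar from the sorting network of~\cite{aks}.

\section{Shortening addresses}\label{sec:short}

In this section and the next one we deal with ordinary algorithms that use $O(\ell)$ bits of memory, where $\ell$ is a sufficiently large parameter. Constant factors are harmless here, since all this memory will be placed on the auxiliary tape. Put
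\[
h=\lceil 2\log\ell\rceil,\qquad L=2^h\ge\ell^2 .
\]
The algorithms consist of recursive procedures that share one \emph{register} of $O(\ell)$ bits. Elementary operations, which call no procedures, also share a scratch area of $O(\ell)$ bits. The \emph{cost} of a procedure is the maximal total size of its local variables and those of the nested calls active at the same moment. The register and the scratch area are not counted.

\begin{definition}
An injective partial map $\varphi$ is \emph{computed in place with cost $w$} if there are procedures of cost at most $w$ for both $\varphi$ and $\varphi^{-1}$. Each of them finds its argument in the register and replaces it by the value. If the value is undefined, it reports failure and leaves the register unchanged.
\end{definition}

A \emph{numbered set} is a set $S\subset\bits^p$ of \emph{addresses} that carry distinct $\ell$-bit numbers. It is ordered by these numbers. We say that $S$ is \emph{accessible with cost $w$} if a procedure of cost $w$ tells whether the address in the register belongs to $S$ and returns any requested bit of its number, restoring the register afterwards.

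If $S$ is sparse, we would like to give shorter addresses to its elements. However, counting the elements is too expensive, so we cannot find out whether $S$ is sparse. The next lemma does not need to know this.

\begin{lemma}\label{lem:short}
Fix an integer $B\ge1$, and let $K=L^{2B+11}$ and $p\le B\ell$. To every numbered set $S\subset\bits^p$ one can assign subsets $S_1,\ldots,S_\ell\subset S$ and injections $\varphi_d\colon S_d\to\bits^{p-Bh}$ such that:
\begin{itemize}
\item[\textup{(a)}] if $|S|\le 2^p/K$, then every element of $S$ belongs to some $S_d$;
\item[\textup{(b)}] $|S_d|\le L^{1-d}|S|$ for all $d$, whatever the size of $S$;
\item[\textup{(c)}] whether $a\in S_d$, and the value $\varphi_d(a)$, depend only on the numbered set formed by $a$ and its predecessors;
\item[\textup{(d)}] if $S$ is accessible with cost $w$, then $\varphi_d$ is computed in place with cost $w+O(dh)$, by one algorithm for all values of the parameters.
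\end{itemize}
\end{lemma}

We call $d$ the \emph{delay}. Note that (b) is required for dense sets too. This will allow us to control the total delay.

\begin{proof}
We use the small-bias generators of~\cite{aghp}. For every $m$ and every even $r$ there is a map $g\colon\bits^r\to\bits^m$, computable in space $O(m+r)$, whose \emph{bias} is at most $m2^{-r/2}$. Bias at most $\lambda$ means that the average of $(-1)^{\langle v,g(z)\rangle}$ over $z$ has absolute value at most $\lambda$ for every $v\ne0$. For $m\le L$, seed length $r=2(e+1)h$ thus gives bias at most $L^{-e}$. For $U\subset\bits^m$ let $f_U(a)=\Pr_z[a\oplus g(z)\in U]$. Passing from the indicator of $U$ to $f_U$ multiplies each Fourier coefficient by the corresponding average, so Parseval's identity gives
\begin{equation}\label{eq:parseval}
\sum_{a\in\bits^m}\bigl(f_U(a)-2^{-m}|U|\bigr)^2\le\lambda^2|U|.
\end{equation}

Let $P=2^p$. If $P<K$, we let all $S_d$ be empty. Otherwise $P/K$ is an integer. For $d=0,\ldots,\ell$ put
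\[
m_d=(2(\ell-d)+1)P/K,
\]
and let $U_d$ consist of the first $m_d$ elements of $S$ (all of them, if there are fewer). Thus $U_0\supset U_1\supset\dots\supset U_\ell$ and $m_\ell=P/K$. These sets are used only in the analysis.

\emph{Step 1: estimating the rank.} For $1\le d\le\ell$ take a generator $g_d$ with values in $\bits^p$, bias at most $K^{-1}L^{-d}$, and seed length $O(dh)$. Call $a\in S$ \emph{$d$-admitted} if
\[
\Pr_z[\,a\oplus g_d(z)\text{ belongs to $S$ and precedes }a\,]\le\theta_d,
\quad\text{where }\ \theta_d=\frac{m_d}P+\frac1K=\frac{m_{d-1}}P-\frac1K .
\]
So the test becomes more accurate, and also stricter, as $d$ grows.

If $a\in U_d$ is not $d$-admitted, then $f_{U_d}(a)>\theta_d\ge|U_d|/P+1/K$, because all predecessors of $a$ are in $U_d$. If $a\in S\setminus U_{d-1}$ is $d$-admitted, then $U_{d-1}$ has exactly $m_{d-1}$ elements and they all precede $a$. Hence $f_{U_{d-1}}(a)\le\theta_d=|U_{d-1}|/P-1/K$. By~\eqref{eq:parseval}, each of these two kinds of error occurs for at most $L^{-2d}|S|$ elements.

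\emph{Step 2: finding new addresses.} Put $\gamma=L^{-B-1}$, $r=2(B+5)h$ and $D=2^r$, so that $D<K\le P$. Take a generator $g\colon\bits^r\to\bits^{p-r}$ with bias at most $\lambda=\gamma L^{-3}$. Write an address as $(b,z)$ with $|z|=r$, and view it as an edge from the left vertex $b$ to the right vertex $b\oplus g(z)$. This gives a $D$-regular bipartite multigraph with $P/D$ vertices on each side.

Let $R_0=S$. In round $i=1,\ldots,\ell$, an edge of $R_{i-1}$ is \emph{placed} at its left end if it is among the first $\gamma D$ edges of $R_{i-1}$ at that vertex. Otherwise we apply the same rule to its right end. The edges that are still not placed form $R_i$. The new address $\varphi(a)$ of a placed edge consists of three fields:
\begin{itemize}
\item the round and the side ($h$ bits);
\item the vertex at which it is placed ($p-r$ bits);
\item the number of its predecessors in $R_{i-1}$ at this vertex ($r-(B+1)h$ bits).
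\end{itemize}
The map $\varphi$ is injective, and its values have length $p-Bh$.

We claim that $|R_i\cap U_0|\le L^{-2i}|S|$. Let $U=R_{i-1}\cap U_0$. Let $W_0$ and $W_1$ be the sets of left and right vertices that meet at least $\gamma D$ edges of $U$. Each has size at most $|U|/(\gamma D)$. Since $U_0$ is an initial segment of $S$, every edge of $R_i\cap U_0$ joins $W_0$ to $W_1$. By~\eqref{eq:parseval} and the Cauchy--Schwarz inequality, the number of edges between these sets is
\[
D\sum_{b\in W_0}f_{W_1}(b)\le D\Bigl(\frac{|W_0||W_1|}{P/D}+\lambda\sqrt{|W_0||W_1|}\Bigr)
\le|U|\Bigl(\frac{|U|}{\gamma^2P}+\frac\lambda\gamma\Bigr).
\]
Here $|U|/P\le(2\ell+1)/K\le L^{-2B-10}$, so the last factor is at most $L^{-8}+L^{-3}\le L^{-2}$. The claim follows by induction.

\emph{Step 3: combining the two tests.} Let $Q_d$ be the set of $d$-admitted elements of $S\setminus R_d$, and let $Q_0=\varnothing$. Define $S_d=Q_d\setminus Q_{d-1}$, and let $\varphi_d$ be the restriction of $\varphi$ to $S_d$. Steps 1 and 2 give, for $d\ge1$,
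\[
|U_d\setminus Q_d|\le2L^{-2d}|S|,\qquad|Q_d\setminus U_{d-1}|\le L^{-2d}|S|.
\]
Since $|S|\le2^\ell$, the first bound shows that $U_\ell\subset Q_\ell$, and (a) follows. Property (b) is trivial for $d=1$. For $d\ge2$ we have
\[
|S_d|\le|Q_d\setminus U_{d-1}|+|U_{d-1}\setminus Q_{d-1}|\le3L^{-2(d-1)}|S|\le L^{1-d}|S|.
\]
All rules applied to an element refer only to its predecessors, which gives (c).

\emph{Step 4: the cost.} Let $a$ be in the register, and suppose that a difference $a\oplus a'$ can be computed from local variables. Adding it to the register takes us to $a'$, and adding it again takes us back. So we can run any test on $a'$. We can also compare the numbers of $a$ and $a'$ bit by bit, going back and forth, with $O(h)$ more local bits.

To test $d$-admission we keep a seed of $g_d$ and a counter, so the cost is $w+O(dh)$. To test whether $a=(b,z)$ belongs to $R_i$, we test whether it belongs to $R_{i-1}$ and count its predecessors in $R_{i-1}$ at both ends. The edges at these ends differ from $a$ by
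\[
(0,\,z\oplus z')\qquad\text{and}\qquad(g(z)\oplus g(z'),\,z\oplus z'),\qquad z'\in\bits^r .
\]
We keep $i$, $z$, $z'$ and the counters, which take $O(h)$ bits, while making recursive calls for $R_{i-1}$. So the cost for $R_i$ is $w+O(ih)$.

Thus with cost $w+O(dh)$ we can test whether $a\in S_d$ and find the two short fields of $\varphi(a)$. An elementary operation then replaces $a$ by $\varphi(a)$. To compute $\varphi_d^{-1}$, move the two short fields to local variables, leaving the vertex in the register. For each $z$, turn this vertex into the incident edge with label $z$, and test whether that edge is in $S_d$ and has the required fields. If so, stop; if not, turn it back into the vertex. If no $z$ fits, restore the argument and report failure.
\end{proof}

\section{Almost uniform parts: iterations}\label{sec:parts}

Let $y^1,\ldots,y^M$ be a list of $k$-tuples, where $M<2^\ell$ and every $y^j_J$ is encoded by at most $\ell$ bits. Our algorithms may ask for $y^j$, given $j$, as an elementary operation. The indices $1,\ldots,M$ are called \emph{items}. For $J\subset\{1,\ldots,k\}$, a \emph{$J$-fiber} consists of all items with a given value of $y^j_J$. In particular, there is just one $\varnothing$-fiber.

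Let $q=2^k$. We use Lemma~\ref{lem:short} with $B=q+1$, so $K=L^{2q+13}=\ell^{O(1)}$. A \emph{profile} is a vector $p=(p_J)$ of $q$ non-negative integers whose sum $|p|$ is at most $q\ell$. Given a set $F$ of items and a profile $p$, we call $j\in F$ \emph{heavy} if, for every $J$, the $J$-fiber of $j$ contains more than $2^{p_J}/K$ items of $F$.

\begin{proposition}\label{prop:parts}
There are sets of items $F(t,p)$, indexed by integers $0\le t\le 2(q+1)\ell/h$ and profiles $p$, with the following properties.
\begin{itemize}
\item[\textup{(a)}] Every $J$-fiber contains at most $2^{p_J}$ items of $F(t,p)$.
\item[\textup{(b)}] Every item is heavy in some set $F(t,p)$ that has at least $2^{p_\varnothing}/(2K)$ heavy items.
\item[\textup{(c)}] There is an algorithm that, given $\ell,t,p,j$ \textup(but not $M$\textup), decides whether $j\in F(t,p)$. It uses $O(\ell)$ bits of memory and asks only for tuples among $y^1,\ldots,y^j$.
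\end{itemize}
\end{proposition}

The sets $F(t,p)$ may overlap. We call them \emph{classes}, and we call $t$ the \emph{time} of a class.

\begin{proof}
An \emph{addressed set} with profile $p$ is a set $F$ of items together with maps $\alpha_J\colon F\to\bits^{p_J}$ such that each of the maps
\[
A_J\colon j\mapsto(y^j_J,\alpha_J(j))
\]
is injective. It has \emph{cost} $w$ if all the $A_J$ are computed in place with cost $w$. Membership in $F$ is tested by applying $A_J$ and, in case of success, $A_J^{-1}$. Our classes will be addressed sets, so (a) will hold automatically.

\paragraph*{Three operations on addressed sets}
Let $F$ have cost $w$.

\emph{Restriction.} Suppose that membership in $F'\subset F$ can be tested with cost $w'\ge w$, the item being in the register and restored afterwards. Then $F'$, with the same addresses, has cost $w'+O(h)$. Indeed, we make the test before applying $A_J$ or after applying $A_J^{-1}$. In the second case we undo $A_J^{-1}$ if the test fails.

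\emph{Shortening.} Fix $J$ and $d\le\ell$. In each $J$-fiber, the addresses $\alpha_J(j)$ of the items $j\in F$, numbered by these items, form a numbered set $S$. With the name of the fiber kept in the register, $S$ is accessible with cost $w+O(h)$: apply $A_J^{-1}$, read a bit of the item, and apply $A_J$. Let $F[J,d]$ consist of the items, in all fibers, whose addresses lie in the corresponding set $S_d$ from Lemma~\ref{lem:short}. Replace $\alpha_J$ by $\varphi_d\circ\alpha_J$, and restrict the other address maps to $F[J,d]$. We get an addressed set of cost $w+O(dh)$, whose profile is that of $F$ with $p_J$ decreased by $Bh$. (If $2^{p_J}<K$, this set is empty and we discard it.) The lemma gives
\begin{equation}\label{eq:decay}
|F[J,d]|\le L^{1-d}|F|.
\end{equation}
Moreover, if a $J$-fiber contains at most $2^{p_J}/K$ items of $F$, each of them is in some $F[J,d]$.

\emph{Union.} Suppose that at most $L$ addressed sets of cost at most $w$ have the same profile, and are indexed by $h$-bit tags. For an item of their union, take the first set that contains it and append the tag of this set to all its addresses. Every coordinate of the profile grows by $h$, and the cost is $w+O(h)$. For the forward map we try the tags in order. For the inverse map we move the tag to a local variable, apply the inverse map of the set with this tag, and check that no earlier set contains the resulting item. If something fails, we undo these steps.

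\paragraph*{The classes}
At time $0$ there is one non-empty class. It contains all items, has $p_J=\ell$ for all $J$, and uses the item itself as every address. Its cost is $O(h)$.

Let $F$ be a class with profile $p$. Put $d_0=2q+14$, so that $L^{d_0}=LK$, and consider the restriction
\[
G=F\setminus\bigcup_{J}\ \bigcup_{d\le d_0}F[J,d].
\]
For every $d=1,\ldots,\ell$, the class $F$ has $q+1$ \emph{children with delay $d$}: the sets $F[J,d]$ for all $J$, and the set $G[\varnothing,d]$. If $F$ has cost $w$, these children have cost $w+O(dh)$, because $d_0$ is a constant.

For $t\ge1$, let $F(t,p)$ be the union of all children that have profile $(p_J-h)_J$ and come with some delay $d$ from a class of time $t-d$. Such a child is determined by its delay and its type (one of $q+1$), since these determine the profile of the parent. So $h$-bit tags suffice. Passing from a parent to a child and then to the union changes $|p|$ by $-Bh+qh=-h$. In particular, every non-empty child is included in some class.

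Since time advances by $d$ when the cost grows by $O(dh)$, a class of time $t$ has cost $O((t+1)h)$. All the procedures form one recursive program, whose parameters $t,p,J,d$ take $O(h)$ bits per call.

\paragraph*{Why the process stops early}
Consider the potential
\[
\Phi(t)=\sum_p2^{|p|}\,|F(t,p)|,\qquad\Phi(0)<2^{(q+1)\ell}.
\]
By~\eqref{eq:decay}, a child with delay $d$ has at most $L^{1-d}$ times as many items as its parent. The weight $2^{|p|}$ of the class that receives it is $L$ times smaller than that of the parent. Therefore
\[
\Phi(t)\le(q+1)\sum_{d=1}^tL^{-d}\,\Phi(t-d).
\]
As $\sum_{d\ge1}(q+2)^{-d}=1/(q+1)$, induction gives $\Phi(t)\le\Phi(0)\bigl((q+2)/L\bigr)^t$. For large $\ell$ we have $q+2\le\sqrt L$, so $\Phi(t)<2^{(q+1)\ell-th/2}$. Hence all classes with $t>2(q+1)\ell/h$ are empty, and the remaining ones have cost $O(\ell)$.

By Lemma~\ref{lem:short}(c) and induction on $t$, the classes that contain $j$ and the addresses of $j$ depend only on $y^1,\ldots,y^j$. So we may test whether $j\in F(t,p)$ by running the procedures with $M=j$. This proves (c).

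\paragraph*{Finding many heavy items}
Given an item $j$, take a class $F=F(t,p)$ that contains it and has the largest possible time. Then $j$ belongs to no child of $F$. Since $j$ is in no $F[J,d]$, it is heavy and belongs to $G$. Since $j$ is in no $G[\varnothing,d]$, we have $|G|>2^{p_\varnothing}/K$.

An item of $G$ that is not heavy in $F$ lies in some $F[J,d]$, and then $d>d_0$. By~\eqref{eq:decay}, the number of such items is at most
\[
q\sum_{d>d_0}L^{1-d}|F|\le\frac{2q}{LK}\,2^{p_\varnothing}\le\frac{2^{p_\varnothing}}{2K}.
\]
So at least $2^{p_\varnothing}/(2K)$ items of $G$ are heavy in $F$, and (b) is proved.
\end{proof}

\section{General result}\label{sec:main}

We first state the result in a form that mentions no particular inequality.

\begin{theorem}[Entropies between two space bounds]\label{th:sandwich}
For every $k$ there is a constant $c$ with the following property. For all $n\ge2$, all $s$, and all strings $x_1,\ldots,x_k$ of length at most $n$, there are random variables $\xi_1,\ldots,\xi_k$ with finite ranges such that
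\[
\KS^{s+cn}(x_I\cnd x_J)-c\log n\ \le\ H(\xi_I\cnd\xi_J)\ \le\ \KS^s(x_I\cnd x_J)+1
\]
for all $I,J\subset\{1,\ldots,k\}$.
\end{theorem}

\begin{theorem}[Inequalities with linear overhead]\label{th:general}
Let $\lambda_{I,J}$ and $\mu_{I,J}$ be non-negative coefficients such that
\[
\sum\lambda_{I,J}H(\xi_I\cnd\xi_J)\le\sum\mu_{I,J}H(\xi_I\cnd\xi_J)
\]
for all random variables $\xi_1,\ldots,\xi_k$ with finite ranges. Then
\[
\sum\lambda_{I,J}\KS^{s+cn}(x_I\cnd x_J)\le\sum\mu_{I,J}\KS^s(x_I\cnd x_J)+O(\log n)
\]
for all $n\ge2$, all $s$, and all strings $x_1,\ldots,x_k$ of length at most $n$. The constant $c$ depends only on $k$; the constant in $O(\log n)$ depends also on the coefficients.
\end{theorem}

To get Theorem~\ref{th:general}, apply the entropy inequality to the random variables from Theorem~\ref{th:sandwich}. Use the lower bounds for the entropies on the left and the upper bounds on the right. By~\cite{hrsv}, this covers every linear inequality that holds for unbounded complexity with logarithmic precision.

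\begin{proof}[Proof of Theorem~\ref{th:sandwich}]
Copying the program to the output takes constant space. So, after increasing $s$ by a constant, we may assume that all the numbers $a_{I,J}=\KS^s(x_I\cnd x_J)$ are $O(n)$.

\emph{Step 1: the list.} Let $T^u$ be the set of $k$-tuples $y$ of strings of length at most $n$ such that
\[
\KS^u(y_I\cnd y_J)\le a_{I,J}\qquad\text{for all }I,J.
\]
List the elements of $T^0$, then those of $T^1\setminus T^0$, then those of $T^2\setminus T^1$, and so on, each group in lexicographic order. This gives distinct tuples $y^1,y^2,\ldots$ The tuple $x$ belongs to $T^s$, so $x=y^M$ for some $M$, and $y^1,\ldots,y^M\in T^s$.

Given $n$, the numbers $a_{I,J}$ and an index $j\le M$, we can compute $y^j$ without knowing $s$ or $M$. For $u=0,1,\ldots$ we run through all tuples, test whether they are in $T^u$ and in $T^{u-1}$, and count the new ones until the $j$th appears. Each test tries all programs of length at most $a_{I,J}$ using (F3). The search stops at some $u\le s$. So it takes space $s+O(n)$, even when the calling program keeps $O(n)$ bits on the auxiliary tape.

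\emph{Step 2: the random variables.} Apply Proposition~\ref{prop:parts} to $y^1,\ldots,y^M$ with a suitable $\ell=O(n)$. Note that $\log K=O(\log n)$. Choose $F=F(t,p)$ as in part (b) for the item $M$, and let $Z$ be its set of heavy items. Let $\xi=y^j$ for a uniformly random $j\in Z$.

All values of $\xi$ are in $T^s$. Hence, for each value of $\xi_J$, there are fewer than $2^{a_{I,J}+1}$ possible values of $\xi_I$. This proves the right inequality of the theorem.

Each value of $\xi_J$ has probability at most $2^{p_J}/|Z|\le2K\,2^{p_J-p_\varnothing}$. On the other hand, each of these values corresponds to a fiber with more than $2^{p_J}/K$ items of $F$, and $|F|\le2^{p_\varnothing}$. So there are at most $K\,2^{p_\varnothing-p_J}$ values. These two bounds give $H(\xi_J)=p_\varnothing-p_J+O(\log n)$ for every $J$, and therefore
\begin{equation}\label{eq:entropy}
H(\xi_I\cnd\xi_J)=p_J-p_{I\cup J}+O(\log n).
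\end{equation}

\emph{Step 3: the descriptions.} Fix $I$ and $J$. Call an item $j\in F$ \emph{marked} if $y^j_J=x_J$ and $j$ has exactly $\lfloor2^{p_{I\cup J}}/K\rfloor$ predecessors from $F$ in its $(I\cup J)$-fiber. Different marked items lie in different $(I\cup J)$-fibers. Each of these fibers contains more than $2^{p_{I\cup J}}/K$ items of $F$, and all of them lie inside one $J$-fiber. So there are at most $K\,2^{p_J-p_{I\cup J}}$ marked items. Since $M$ is heavy, one of the marked items $j\le M$ is in the $(I\cup J)$-fiber of $M$, and for it $y^j_I=x_I$.

We describe $x_I$ by the position of this item among the marked ones, preceded by a self-delimiting encoding of $k,n,I,J,t,p$ and all the numbers $a_{I',J'}$. The length of the description is at most
\[
p_J-p_{I\cup J}+O(\log n).
\]
The decoder copies the description and the condition $x_J$ to the auxiliary tape. It then examines $j=1,2,\ldots$, counts the marked items, and prints $y^j_I$ when it reaches the required one. By Proposition~\ref{prop:parts}(c), this needs $O(n)$ bits on the tape and only tuples $y^j$ with $j\le M$. These tuples are recomputed by Step 1 whenever they are needed. By (F1) and (F2), the total space is $s+O(n)$. Together with~\eqref{eq:entropy}, this proves the left inequality.
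\end{proof}

\begin{remark}
Part (c) of Proposition~\ref{prop:parts} says that the classes are built online. This is why the description does not have to include $s$, and why the error term contains no $\log s$.
\end{remark}

\section{Lower bounds for the overhead}\label{sec:lower}

Linear overhead is needed already for subadditivity. Consider the inequality
\[
H(\xi_1,\xi_2,\xi_3,\xi_4)\le H(\xi_1,\xi_3)+H(\xi_2,\xi_4)
\]
and a tuple of the form $(a,b,a,b)$.

\begin{theorem}\label{th:lower}
For every $n\ge2$ there are $n$-bit strings $a,b$ and a bound $s=n+O(1)$ such that
\[
\KS^s(a,a)+\KS^s(b,b)\le2n+O(1),\qquad\KS^{s'}(a,b,a,b)\ge4n-s'-O(\log n)
\]
for all $s'\le2n$. So the overhead $cn$ in Theorem~\ref{th:general} cannot be replaced by $o(n)$.
\end{theorem}

\begin{proof}
Choose $a,b$ with $\KS(a,b)\ge2n$. To print $(a,a)$, a machine stores $a$ while printing its first copy, moves it to the other stack, and prints it again. The same works for $b$.

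Let a program $\pi$ print $(a,b,a,b)$ in space $s'$. Stop it when the first two components have been printed, and write $\pi=\pi_1\pi_2$, where $\pi_1$ is the part already read. The pair $(a,b)$ can be recovered from $\pi_1$ and $O(\log n)$ more bits. It can also be recovered from $\pi_2$ and the current configuration, which takes $s'+O(\log n)$ bits. So both $|\pi_1|$ and $|\pi_2|+s'$ are at least $2n-O(\log n)$. Adding these bounds gives the result.
\end{proof}

Theorem 5 of~\cite{bgrs}, with the remark that follows it, gives a statement of a different kind: every interval $[s,s+O(n^2/\log n)]$ contains a \emph{common} bound, for which the inequality holds with the same space on both sides. Its authors ask whether the interval can be shortened. We show that the answer depends on the oracle.

A machine with an oracle may ask, at any moment, whether the content of its first stack (read from the bottom) belongs to the oracle. Facts (F1)--(F3) remain true. In the simulation (F2) the auxiliary tape is stored between the two stacks, and we shift it onto the second stack before a query. In (F3) the successor of a configuration can still be found with the same stacks. Thus the upper bounds of~\cite{bgrs} and of Section~\ref{sec:main} hold relative to every oracle.

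\begin{theorem}[Common space bounds and oracles]\label{th:oracles}\leavevmode
\begin{itemize}
\item[\textup{(a)}] For a random oracle $X$, the following holds with probability $1$. For every $c$ there is $\eps>0$ such that, for all large $n$, some strings $x_1,\ldots,x_6$ of length at most $n$ satisfy
\[
\KS^{s+\lfloor n/100\rfloor,X}(x_1,\ldots,x_6)>\KS^{s,X}(x_1,x_3,x_5)+\KS^{s,X}(x_2,x_4,x_6)+c\log n
\]
for all $s\in[2n,\eps n^2/\log n]$. In particular, this interval contains no common bound.
\item[\textup{(b)}] Relative to some oracle $Y$, Theorem~\ref{th:sandwich} holds with $s+c$ in place of $s+cn$ whenever $s\ge cn$. Relative to $Y$, every interval $[s,s+O(n)]$ contains a common bound.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $r=\lfloor n/20\rfloor$ and $1\le g\le n$. For an $n$-bit string $a$, let $f(a)$ be the $r$-bit string whose $i$th bit says whether $a0^{ig}\in X$. We take
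\[
x=(a,b,f(a),f(b),a,b)
\]
for $n$-bit strings $a,b$. Let $\mu(u)$ be the number of $i\in\{1,\ldots,r\}$ with $n+ig>u$. For $s\ge2n$,
\begin{equation}\label{eq:upper}
\KS^{s,X}(a,f(a),a)\le n+\mu(s-O(\log n))+O(\log n),
\end{equation}
and likewise for $b$. Indeed, the machine keeps $a$ in the first stack, pushes zeros and asks the oracle for as long as space permits, and takes the remaining bits of $f(a)$ from its program.

We claim that, for large $n$ and fixed $g\le n$ and $u\le n^2$,
\begin{equation}\label{eq:lowerX}
\KS^{u,X}(x)\ge2n+\mu(u)+\mu(u-r)-7\log n
\end{equation}
with probability at least $1-n^{-5}$ over random $X,a,b$.

Call an index $i$ \emph{far} if $n+ig>u$, and \emph{tight} if $u-r<n+ig\le u$. Use the same words for the strings $z0^{ig}$ with $|z|=n$, and for their oracle bits. Let $\mu$ and $\kappa$ be the numbers of far and tight indices. The right side of~\eqref{eq:lowerX} is $\Lambda=2n+2\mu+\kappa-7\log n\le2n+2r$. Far strings cannot be queried in space $u$. During a tight query the second stack has fewer than $r$ bits, so there are only $2^{n+r+O(\log n)}$ possible configurations. Fix all oracle bits that are neither tight nor far.

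\emph{Cutting the computation.} Consider a program $\pi$ of length at most $\Lambda$ that prints, in space $u$, a tuple $(a,b,w,w',a,b)$ with $|a|=|b|=n$ and $|w|=|w'|=r$. Cut its computation just after the last tight query made before the first four components are completely printed. If there is no such query, cut it at the start. Write $\pi=\pi_1\pi_2$, where $\pi_1$ has been read before the cut. The \emph{snapshot} $\sigma$ consists of the configuration and the output at the cut. There are $2^{O(n)}$ possible snapshots. Given $X$ and $|\pi_2|$, the string $\pi_1$ determines $\sigma$: run the machine until it needs a bit outside $\pi_1$ or finishes the four components, and take the last tight query.

For a possible snapshot $\sigma$ and a length $m\le\Lambda$, resume the machine from $\sigma$ with each $\pi_2\in\bits^m$, until four components $(a,b,w,w')$ are printed. Discard the runs that fail to do so, exceed space $u$, or make a tight query. The results do not depend on the tight or far bits. Call a string \emph{popular} for $(\sigma,m)$ if it appears as $a$ or $b$ for at least a $2^{-n/4}$ fraction of all $\pi_2$. There are at most $2^{n/4+1}$ popular strings.

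\emph{Programs for which both $a$ and $b$ are popular.} If $|\pi_1|\le1.4n$, the pair $(a,b)$ is determined by $X$, $\pi_1$, $|\pi_2|$ and two positions in the list of popular strings. Otherwise $|\pi_2|\le0.7n$, and the pair is determined by $X$, the configuration and $\pi_2$, since it is printed again after the cut. So for every $X$ these programs produce at most $2^{1.9n+O(\log n)}$ pairs.

\emph{The other programs.} For fixed $(\sigma,m)$, consider the fraction of $\pi_2$ for which $a$ is not popular and $w$ agrees with $f(a)$ at the tight indices. Grouping by $a$, we see that it is a sum of independent random variables with values in $[0,2^{-n/4}]$. Its mean is at most $2^{-\kappa}$. By the Chernoff bound, it exceeds $2^{1-\kappa}$ with probability at most $\exp(-2^{n/4-\kappa}/3)\le\exp(-2^{n/5}/3)$. The same holds for $b$ and $w'$. Take the union bound over $(\sigma,m)$, and then sum over $\pi_1$ and $m$. Except with probability $2^{-\Omega(n)}$, at most $O(n)\,2^{\Lambda-\kappa}$ programs of this kind have all their tight bits right.

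The far bits are independent of all this. If $a\ne b$, a program has all its far bits right with probability $2^{-2\mu}$. So~\eqref{eq:lowerX} fails with probability at most
\[
2^{-2n}\bigl(O(n)\,2^{\Lambda-\kappa-2\mu}+2^{1.9n+O(\log n)}+2^n\bigr)+2^{-\Omega(n)}=O(n^{-6}),
\]
and the claim is proved.

Now take the union bound over $g$ and $u$, and apply the Borel--Cantelli lemma. For almost every $X$ and all large $n$, some pair $(a,b)$ satisfies~\eqref{eq:lowerX} for all $g\le n$ and $u\le n^2$. For $n\le v\le n+rg$ we have $\mu(v)=r-(v-n)/g+O(1)$. Let $2n\le s\le rg$ and $u=s+\lfloor n/100\rfloor$. Subtracting~\eqref{eq:upper} for $a$ and for $b$ from~\eqref{eq:lowerX}, we see that the inequality is violated by at least
\[
\frac{r-2(u-s)}g-O(\log n)\ge\frac{0.03\,n}g-O(\log n).
\]
Take $g=\lfloor\delta n/\log n\rfloor$ for a small constant $\delta>0$. Then the violation exceeds $c\log n$, and $rg=\Omega(n^2/\log n)$.

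\medskip
(b) The decoder in the proof of Theorem~\ref{th:sandwich} receives a description $\pi$ and a condition $z$, and inspects an initial part of the list from Step 1, now defined relative to $Y$. Say that it \emph{succeeds at stage $u$} if it halts after inspecting only elements of $T^u$. This depends only on the strings of $Y$ of length at most $u$. So we may define $Y$ by induction on the length. Put a string
\[
\langle\pi,z,i\rangle\,1\,0^m\,\tau,\qquad\tau\in\bits^2,
\]
of length $u+1$ into $Y$ if the decoder succeeds at stage $u$ and $\tau$ encodes the $i$th symbol of its output ($0$, $1$, or ``end'').

To find this symbol, a machine keeps $\langle\pi,z,i\rangle1$ in the first stack and nothing else. It pushes zeros one at a time, trying every $\tau$ after each, until the oracle says yes. It then prints the symbol (or halts), removes the zeros, and increases $i$. The queries have length at most $s+1$, and the other operations take space $O(n)$. So for $s\ge cn$ the overhead is $O(1)$.

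Finally, the $4^k$ complexities $\KS^{u,Y}(x_I\cnd x_J)$ are integers of size $O(n)$ that do not increase with $u$. Start from $u=\max(s,cn)$ and increase $u$ in steps of $c$. Within $O(n)$ steps we reach a step at which none of them changes. As in~\cite{bgrs}, this gives a common bound.
\end{proof}

\section{Discussion}

\subparagraph*{Common bounds without an oracle.} Theorems~\ref{th:general} and~\ref{th:lower} determine the order of the overhead for inequalities with two space bounds. We have not shortened the interval $[s,s+O(n^2/\log n)]$ for a common bound on machines without an oracle. By Theorem~\ref{th:oracles}, no argument that relativizes can shorten it by more than a constant factor, and no such argument can prove a superlinear lower bound.

\subparagraph*{Large space bounds.} The example in Theorem~\ref{th:lower} has $s=\Theta(n)$ and uses the fact that the program is read only once. Is linear overhead also necessary when $s$ is much larger than $n$? Theorem~\ref{th:oracles} shows that this question, too, has different answers for different oracles.

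\subparagraph*{Many strings.} The constant $c$ in Theorem~\ref{th:sandwich} grows exponentially with $k$ in our proof, since a profile has $2^k$ coordinates. We do not know whether the space overhead can be made polynomial in $k$ while staying linear in $n$.

\begin{thebibliography}{99}\small

\bibitem{aks} M.~Ajtai, J.~Koml\'os, E.~Szemer\'edi, Sorting in $c\log n$ parallel steps, \emph{Combinatorica} 3 (1983), 1--19.

\bibitem{aghp} N.~Alon, O.~Goldreich, J.~H\aa stad, R.~Peralta, Simple constructions of almost $k$-wise independent random variables, \emph{Random Structures and Algorithms} 3 (1992), 289--304.

\bibitem{anstv} N.~Alon, I.~Newman, A.~Shen, G.~Tardos, N.~Vereshchagin, Partitioning multi-dimensional sets in a small number of ``uniform'' parts, \emph{European Journal of Combinatorics} 28 (2007), 134--144.

\bibitem{bgrs} B.~Bauwens, P.~G\'acs, A.~Romashchenko, A.~Shen, Inequalities for space-bounded Kolmogorov complexity, \emph{Computability} 11 (2022); arXiv:2010.10221. Statements are numbered as in the arXiv version.

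\bibitem{bm} B.~Bauwens, M.~Marchenko, Space-bounded online Kolmogorov complexity is additive, arXiv:2502.02777 (2025).

\bibitem{hrsv} D.~Hammer, A.~Romashchenko, A.~Shen, N.~Vereshchagin, Inequalities for Shannon entropy and Kolmogorov complexity, \emph{Journal of Computer and System Sciences} 60 (2000), 442--464.

\bibitem{longpre} L.~Longpr\'e, \emph{Resource bounded Kolmogorov complexity, a link between computational complexity and information theory}, Ph.D. thesis, Cornell University, 1986.

\bibitem{matus} F.~Mat\'u\v s, Infinitely many information inequalities, \emph{IEEE International Symposium on Information Theory} (2007), 41--44.

\bibitem{pippenger} N.~Pippenger, Self-routing superconcentrators, \emph{Journal of Computer and System Sciences} 52 (1996), 53--60.

\bibitem{reingold} O.~Reingold, Undirected connectivity in log-space, \emph{Journal of the ACM} 55 (2008), article 17.

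\bibitem{rsv} A.~Romashchenko, A.~Shen, N.~Vereshchagin, Combinatorial interpretation of Kolmogorov complexity, \emph{Theoretical Computer Science} 271 (2002), 111--123.

\bibitem{sipser} M.~Sipser, Halting space-bounded computations, \emph{Theoretical Computer Science} 10 (1980), 335--338.

\bibitem{ss} M.~Sipser, D.~Spielman, Expander codes, \emph{IEEE Transactions on Information Theory} 42 (1996), 1710--1722.

\bibitem{zy} Z.~Zhang, R.~W.~Yeung, On characterization of entropy function via information inequalities, \emph{IEEE Transactions on Information Theory} 44 (1998), 1440--1452.

\end{thebibliography}

\end{document}
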